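# The brightest singlet within the type-II linewidth: one domain wall is optimal at any gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that a type-II crystal with a single sign reversal of its nonlinearity can emit the exact singlet Bell state, without a compensator, at any chosen nonzero frequency offset within the natural bandwidth. With the best choice of offset, no other crystal of the same length and peak coupling emits a brighter singlet. The bound is explicit, holds at every parametric gain $\Gamma$, and covers arbitrary poling, apodization, chirp and dispersion. At low gain the efficiency rises from $0.405$ to $0.474$. At high gain the photon number per mode rises from $4\Gamma^2/\pi^2$ for a uniform crystal, or $\sinh^2(2\Gamma/\pi)$ for a dual-periodic one, to asymptotically $e^{2\Gamma}/(2e\Gamma)$.

---

Collinear type-II parametric down-conversion can deliver polarization-entangled light in two frequency modes of one beam. Among such states the singlet $\Psi^-$ is special, because it survives any polarization transformation that acts equally on both frequencies [1]. Its many-photon counterpart is polarization-scalar light [2], in which the noise of three Stokes observables is suppressed at once. This light has been prepared with two crystals in an interferometer [3].

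There are two main ways to obtain the singlet from one crystal alone. The first was found by Brida, Genovese, Krivitsky and Chekhova [4,5]. They showed that the uncompensated delay $\tau_0$ between orthogonally polarized photons creates $\Psi^-$ at the offset $\Omega=\pi/2\tau_0$ from degeneracy. Their result concerns a uniform crystal at low gain, and the spectral density at that offset is $4/\pi^2=0.405$ of its peak value.

The second way is to pole the crystal so that both contributing processes are phase matched. Two consecutive gratings give each process half of the available gain, and interlaced gratings give each the fraction $2/\pi$ [6]. One can also use two orders of one grating [7], or shape the phase-matching function into two lobes of opposite sign [8]. To our knowledge, the best performance that any such crystal can reach has not been determined.

Here we determine it at every gain. The optimal crystal consists of just two domains. The first amplifies while the delay separates the phases of the two processes, and the second deamplifies the triplet component and leaves the singlet.

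Several ingredients are known. The all-gain model of a uniform type-II crystal is that of Gatti *et al.* [9]. Amplification followed by deamplification is the principle of the SU(1,1) interferometer [10], and phase-reversed gratings are used in classical frequency conversion [11]. Control theory has been applied to squeezing [12] and to the poling of cascaded converters [13]. What is new is the optimal singlet source and the proof of its global optimality.

Consider a lossless crystal of length $L$ with an undepleted monochromatic pump, and select the conjugate frequencies $\omega_{1,2}=\omega_p/2\pm\Omega$. The pump couples the modes $(H1,V2)$, labelled $+$, and the modes $(V1,H2)$, labelled $-$. The annihilation operators $a,b$ of each pair obey

$$\frac{da}{dz}=\frac{i\Delta_\pm}{2}a+\kappa(z)b^\dagger,\qquad \frac{db}{dz}=\frac{i\Delta_\pm}{2}b+\kappa(z)a^\dagger .\tag{1}$$

The mismatches $\Delta_\pm$ are arbitrary constants, so no expansion of the dispersion law is made. As in Ref. [4], the coupling is the same for both pairs. We allow $\kappa$ to be any measurable complex function with $|\kappa|\le g$, and we call $\Gamma=gL$ the gain. For a quasi-phase-matched crystal, $\kappa$ is the slowly varying envelope of the grating. A uniform crystal has $\sinh^2\Gamma$ photons per mode at the centre of its line.

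The output state is

$$|\Psi\rangle\propto\exp\big(r_+a^\dagger_{H1}a^\dagger_{V2}+r_-a^\dagger_{V1}a^\dagger_{H2}\big)|\mathrm{vac}\rangle .\tag{2}$$

It is a singlet when $r_+=-r_-\neq0$. We then write $r=|r_\pm|=\tanh(\rho/2)$ and measure the brightness by the photon number per mode, $N=r^2/(1-r^2)$.

The mean of $\Delta_\pm$ can be absorbed into the phase of $\kappa$ without changing $r_+/r_-$. Having done so, put

$$t=2gz,\qquad T=2\Gamma,\qquad u=\kappa/g,\qquad \nu=(\Delta_+-\Delta_-)/4g .$$

There is no singlet at $\nu=0$, and by relabelling we may take $\nu>0$. For linear dispersion, $\nu\Gamma=\Omega\tau_0$.

Describe each pair by $v=(X,Y,Z)$, where $X+iY=2\langle ab\rangle$ and $Z=1+2\langle a^\dagger a\rangle$. Equation (1) gives

$$\dot X+i\dot Y=\pm i\nu(X+iY)+uZ,\qquad \dot Z=\mathrm{Re}\,[u^*(X+iY)],\tag{3}$$

with $v(0)=(0,0,1)$. For any two solutions the product $v\cdot\tilde v=Z\tilde Z-X\tilde X-Y\tilde Y$ is conserved. With a suitable constant phase of the pump, a singlet corresponds to $v_\pm(T)=(0,\pm\sinh\rho,\cosh\rho)$. For real $u$ the two vectors differ only in the sign of $Y$, and it is enough to follow $v_+$.

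For a uniform crystal, $u=1$, the solution is

$$v_+=(S,\ \nu C,\ 1+C),\qquad S(t)=\frac{\sinh qt}{q},\qquad C(t)=\frac{\cosh qt-1}{q^2},\tag{4}$$

where $q=\sqrt{1-\nu^2}$ may be imaginary, and $q=0$ is understood as a limit. Singlets occur where $S(T)=0$ and $C(T)\ne0$. The brightest one has

$$\nu\Gamma=\sqrt{\Gamma^2+\pi^2/4},\qquad N=4\Gamma^2/\pi^2 .\tag{5}$$

For $\Gamma\to0$ this is the result of Ref. [4]. At high gain, however, this singlet moves far into the wing of the line and receives no exponential amplification.

Our main result has two parts. Let $N>0$ be given, and put $y=\nu r$.

*(i) For every $\nu$ with $0<y\le1$, a singlet of brightness $N$ is emitted by the crystal that has $u=1$ over a length $L_1$ and then $u=-1$ over a length $L_2$, where $L_{1,2}$ are the smallest non-negative solutions of*

$$\frac{\tanh^2(qgL_{1,2})}{q^2}=\frac{r^2}{y^2+2y+r^2}\,\frac{1\pm y}{1\mp y}.\tag{6}$$

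*The gain $G(N,\nu)$ of this crystal is the smallest positive root $\Gamma$ of*

$$\nu^2\,\frac{\sinh^2 q\Gamma}{q^2}=(N+1)\,\frac{y^2+2y+r^2}{1+2y+r^2}.\tag{7}$$

*(ii) Every crystal that emits a singlet of brightness $N$, for any complex $\kappa(z)$ and any $\Delta_\pm$, satisfies*

$$\Gamma\ \ge\ G_*(N)\equiv\min_{0<\nu\le1/r}G(N,\nu).\tag{8}$$

The endpoint $y=1$ in (6), understood as a limit, is the uniform crystal (5). The minimum in (8) exists because $G$ is continuous and diverges as $\nu\to0$.

To prove (i), solve (3) with $u=-1$ backwards from the singlet. At the distance $t_2=2gL_2$ from the exit,

$$v_+=\big(kS(t_2),\ \sinh\rho-\nu kC(t_2),\ \cosh\rho+kC(t_2)\big),\qquad k=\cosh\rho+\nu\sinh\rho .$$

Matching $Y$ and $Z$ with (4) at $t_1=2gL_1$ gives

$$C(t_1)=\frac{r(1+y)}{\nu(1-r^2)},\qquad C(t_2)=\frac{r(1-y)}{\nu(1+2y+r^2)}.\tag{9}$$

Since $\tanh^2(qt/2)/q^2=C/(2+q^2C)$, these are Eqs. (6). They are solvable for $y\le1$, because both $C$ and $2+q^2C$ are then non-negative. For the smallest solutions $S(t_{1,2})\ge0$, so $v\cdot v=1$ ensures that $X$ matches too.

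The addition formula for the hyperbolic tangent now gives

$$\frac{\tanh q\Gamma}{q}=\frac{r}{y+r^2}\sqrt{\frac{y^2+2y+r^2}{1-y^2}},$$

with $|q|\Gamma\le\pi/2$ when $q$ is imaginary. This becomes (7) through the identity

$$(y+r^2)^2(1-y^2)-(r^2-y^2)(y^2+2y+r^2)=y^2(1-r^2)(1+2y+r^2).$$

Conditions (9) are also necessary, and $C\ge0$ forces $y\le1$. Hence every two-domain crystal of this form that reaches the required singlet has $T\ge2G_*(N)$.

The proof of (ii) reduces an arbitrary crystal to a two-domain one. First, we replace the two processes and their complex coupling by one real equation. Equation (3) has solutions $n=e^{\beta}(\cos\theta,\sin\theta,1)$, with

$$\dot\theta_\pm=\pm\nu+\mathrm{Im}\,(ue^{-i\theta_\pm}),\qquad\dot\beta_\pm=\mathrm{Re}\,(ue^{-i\theta_\pm}),\qquad\beta_\pm(0)=0 .\tag{10}$$

For these solutions $v\cdot n=1$. Choose any angle $\theta_f$ and impose $\theta_\pm(T)=\pm\theta_f$. If the crystal emits the singlet, then both $\beta_\pm(T)$ equal

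$$P(\theta_f)=-\ln(\cosh\rho-\sinh\rho\sin\theta_f)\le\rho .\tag{11}$$

Put $\theta=(\theta_+-\theta_-)/2$, $\beta=(\beta_++\beta_-)/2$ and $w=\mathrm{Re}\,[ue^{-i(\theta_++\theta_-)/2}]$. Equations (10) give, exactly,

$$\dot\theta=\nu-w\sin\theta,\qquad\dot\beta=w\cos\theta,\qquad -1\le w\le1 .\tag{12}$$

By a *path* we mean any solution of (12) that ends at $\theta_f$, with a free initial angle. Angles are real numbers and are not reduced modulo $2\pi$. The *yield* of a path is its increment of $\beta$. Thus the crystal supplies, for every $\theta_f$, a path of duration $T$ and yield $P(\theta_f)$. From now on $\pi/2<\theta_f<\pi$.

Second, we describe the paths of largest yield for a given duration. They exist by Filippov's theorem, since (12) is affine in a bounded control. They obey the Pontryagin maximum principle, in normal form because one end is free [14]. Explicitly, there is a function $p(t)$ such that, with $\phi=\cos\theta+p\sin\theta$ and $\lambda=\sin\theta-p\cos\theta$,

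$$\dot p=-w\lambda,\qquad p(0)=0,\qquad w\phi=|\phi|,\qquad |\phi|-\nu p=h .\tag{13}$$

The constant $h$ equals $|\cos\theta_0|$, where $\theta_0=\theta(0)$. We call such paths *extremals*. Equations (12) and (13) imply

$$\dot\phi=-\nu\lambda,\quad\dot\lambda=\nu\phi-wp,\quad p\dot\theta=w\cos\theta-h,\quad\phi\dot\theta=c\sin(\theta_s-\theta),\tag{14}$$

where $c=\sqrt{\nu^2+h^2}$ and $\theta_s=\arcsin(\nu/c)$. Because $\phi^2+\lambda^2=1+p^2$, the zeros of $\phi$ are simple. An extremal is therefore determined by $\theta_0$.

Let $\theta_m=-\arcsin\min(\nu,1)$ and take $\theta_m<\theta_0<\pi/2$. The extremal starts with $w=1$. By (14), $\theta$ cannot cross $\theta_s$ or move away from it while $\phi>0$, and $\theta=\theta_s$ at the first zero $t_1$ of $\phi$. This zero exists:

- If $\theta_0\le0$, then $c>1$, so $\dot\theta\ge\nu(1-1/c)>0$ and $t_1=\int_{\theta_0}^{\theta_s}d\theta/(\nu-\sin\theta)$.
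- If $\theta_0\ge0$, the equation $\ddot\phi=q^2\phi-h$ gives $\phi/h=1-\nu^2C(t)-\nu S(t)\tan\theta_0$. Both $C$ and $S$ increase at least until $\nu^2C=1$. Hence $t_1$ is finite and decreases continuously to zero as $\theta_0\to\pi/2$.

After $t_1$ the control is $w=-1$, and $\theta$ increases up to $\pi$ with no further switch. No path crosses $\pi$ downwards, since $\dot\theta=\nu$ there. The extremal therefore meets $\theta_f$ exactly once, at the time

$$T_e=t_1+\int_{\theta_s}^{\theta_f}\frac{d\theta}{\nu+\sin\theta}.\tag{15}$$

Extremals with $\pi/2\le\theta_0\le\theta_f$ have $w=-1$ throughout, and those with $\theta_0>\theta_f$ never reach $\theta_f$.

At fixed $\theta_f$, the time $T_e$ is strictly decreasing in $\theta_0$ on $(\theta_m,\theta_f]$. For $\theta_0<0$, raising $\theta_0$ also lowers $\theta_s$, and both changes reduce (15). For $0\le\theta_0<\pi/2$, it reduces $t_1$ and raises $\theta_s$, which shortens the last integral. For $\theta_0\ge\pi/2$ the claim is immediate.

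We denote the yield of the extremal by $\beta_e$. For $\theta_m<\theta_0\le0$, integration of (12) gives

$$e^{\beta_e}=\frac{\nu-\sin\theta_0}{\nu+\sin\theta_f}\,\frac{c+1}{c-1}\ \ge\ \frac{\nu}{\nu+1}\,\frac{c+1}{c-1}.\tag{16}$$

Third, we obtain a bound valid for all paths. For $\theta_m<\theta_0\le0$ define

$$p_h(\theta)=\frac{\cos\theta-h}{\nu-\sin\theta},\qquad\theta_s-\pi\le\theta\le\theta_s .\tag{17}$$

The denominator is positive, and $p_h=-h/\nu$ at both ends. So $p_h$ extends to a continuous function of period $\pi$. It coincides with $p$ on the extremal, and it satisfies $|\cos\theta+p_h\sin\theta|=h+\nu p_h$ for all $\theta$.

Along any path, therefore, $\dot\beta\le h+p_h\dot\theta$, with equality on the extremal. A path of duration $T'$ that starts at $\theta'$ thus has yield

$$\beta\le\beta_e+h(T'-T_e)+\int_{\theta'}^{\theta_0}p_h\,d\theta .\tag{18}$$

Let $\oint$ denote integration over the interval in (17), with $dt=d\theta/(\nu-\sin\theta)$, and put $I(\nu,h)=\oint p_h\,d\theta$. On the domain $c>1$,

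$$\partial_hI=-\oint dt<0,\qquad\partial_\nu I=-\oint p_h\,dt,\qquad I(\nu,1)<0 .\tag{19}$$

Modulo $\pi$, the function $p_h$ is positive only on $(\theta_0,-\theta_0)$. Going backwards from $\theta_0$ through one period, one meets its negative part first. Consequently the integral in (18) is non-positive if $I\le0$ and $\theta'\le\theta_0$. If $I=0$, it is periodic in $\theta'$ and hence non-positive for every $\theta'$.

Fourth, we choose the final angle. For each $\theta_0\in(\theta_m,\pi/2)$ we require that $p=dP/d\theta_f$ at the end of the extremal. By (14), this reads

$$h(\cosh\rho-\sinh\rho\sin\theta_f)+(\cosh\rho+\nu\sinh\rho)\cos\theta_f=0 .\tag{20}$$

The left side is a constant plus a sinusoid, positive at $\pi/2$ and negative at $\pi$. It has one simple zero between them, which depends smoothly on $\nu$ and $h$. With this $\theta_f$, put $\delta=P(\theta_f)-\beta_e$. This is a continuous function of $\theta_0$, and it tends to $\rho>0$ as $\theta_0\to\pi/2$.

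When $\delta=0$, the two-domain crystal with $u=w$ emits the required singlet. Indeed, by (13) and (14), $m=(\lambda,-\phi,-p)$ solves (3), and $m\cdot n=0$, $m\cdot m=-1$. The output $v$ of this crystal has $v\cdot m=0$ and $v\cdot n=1$. The vector $v_s=(0,\sinh\rho,\cosh\rho)$ satisfies the same two conditions, by (20) and by $\delta=0$. So $v-v_s$ is orthogonal to $m$ and $n$, and is a multiple of the null vector $n$. The normalization $v\cdot v=v_s\cdot v_s=1$ makes this multiple zero. By the remark at the end of the proof of (i),

$$\delta=0\quad\Longrightarrow\quad T_e\ge2G_*(N).\tag{21}$$

We can now bound the duration $T$ of the original crystal. Call $\theta_0\in(\theta_m,\pi/2)$ *admissible* if $\theta_0\ge0$ or $I(\nu,\cos\theta_0)\le0$. By (19), the admissible angles form an interval. There are two cases.

*Suppose that $\delta$ vanishes at an admissible $\theta_0$.* Fix the corresponding $\theta_f$. In view of (21), it suffices to exclude $T<T_e$.

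If $T<T_e$, extend the crystal's path backwards to duration $T_e$, using $w=\cos\theta$. This adds the positive yield $\int\cos^2\theta\,dt$. The largest yield $B$ at duration $T_e$ then exceeds $P(\theta_f)=\beta_e$. By the monotonicity of $T_e$, an extremal that achieves $B$ must start at some $\theta'\le\theta_m$.

For $\theta_0\le0$, Eq. (18) gives $B\le\beta_e$, a contradiction. For $\theta_0>0$, apply (18) to the extremal that starts at zero and ends at the same $\theta_f$. It has $h=1$, $I<0$, a duration $T_0>T_e$ and a yield $\beta_0$, so $B\le\beta_0-(T_0-T_e)$. But $\dot\beta<1$ almost everywhere on this extremal, so its own final portion of duration $T_e$ has a strictly larger yield. This contradicts the maximality of $B$.

*Suppose instead that $\delta>0$ at all admissible angles.* Then $I(\nu,h)$ vanishes for some $h<1$. Otherwise $I<0$ throughout, and all of $(\theta_m,\pi/2)$ is admissible. For $\nu>1$ this is impossible, because $I$ has a positive limit as $h\to0$. For $\nu\le1$ it is impossible because $c\to1$ as $\theta_0\to\theta_m$, so that (11) and (16) give $\delta<0$.

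At this zero of $I$, take $\theta_0=-\arccos h$ and apply (18) to the crystal's path. We obtain

$$T\ge\mathcal T\equiv T_e+\frac{\delta}{h}=\frac1h\Big[P(\theta_f)-\int_{\theta_0}^{\theta_f}p_h\,d\theta\Big].\tag{22}$$

We now lower $\nu$ along the curve $I(\nu,h)=0$, keeping $\rho$ fixed, and show that $\mathcal T$ does not increase.

On the interval in (17), take $p=p_h$. There $\phi=h+\nu p\ge0$ and $\dot p=-\lambda$, whence

$$\frac{\phi}{1+p^2}=\cos\theta-\frac12\frac{d}{dt}\ln(1+p^2).$$

Since $p$ has equal values at the two ends,

$$\nu\oint p\,dt=\oint(\phi-h)\,dt\ \ge\ \oint(\cos\theta-h)\,dt=I=0 .\tag{23}$$

By (19), the curve therefore has $dh/d\nu\le0$.

Next, $p_h(\theta_f)=dP/d\theta_f<0$, so $\theta_f<\theta_0+\pi$. The extremal thus covers one period except for the interval $[\theta_f,\theta_0+\pi]$, on which $p_h\le0$. With (23), this gives $\int_0^{T_e}p\,dt\ge0$.

On differentiating (22), the endpoint terms vanish by (20) and by $p_h(\theta_0)=0$. The terms from $\theta_s$ cancel because $p_h$ is continuous. What remains is

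$$h\,\frac{d\mathcal T}{d\nu}=\int_0^{T_e}p\,dt-\frac{\delta}{h}\,\frac{dh}{d\nu}\ \ge\ 0\qquad\text{while }\delta\ge0 .\tag{24}$$

It remains to see that the curve reaches $\delta=0$. While $\delta>0$ we have $\beta_e<\rho$. Also $(c+1)/(c-1)\ge4/\nu^2$, because $1<c^2\le1+\nu^2$. Equation (16) then keeps $\nu$ away from $0$, and hence $c$ away from $1$. The value of $h$ does not decrease, and it cannot reach $1$ because $I(\nu,1)<0$.

The curve thus stays in a compact set, where the implicit function theorem continues it. As it cannot continue down to $\nu=0$, it meets $\delta=0$. At that point $\mathcal T=T_e\ge2G_*(N)$ by (21). Equations (22) and (24) give $T\ge2G_*(N)$, which completes the proof of (ii).

Let us now extract the physical content. The right side of (7) increases with $N$ for $y\le1$. At fixed gain, Eq. (7) therefore defines one $N$ for every offset

$$0<\nu\Gamma\le\sqrt{\Gamma^2+\pi^2/4}.$$

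This range extends beyond the half-maximum points of the uniform crystal's line. The position of the wall thus places the singlet anywhere within the natural bandwidth, except at exact degeneracy. Since $G_*$ is continuous and unbounded, (8) shows that the largest of these values, $N_{\max}(\Gamma)$, is the maximum over all crystals and all frequencies.

At low gain, put $x=\nu\Gamma=\Omega\tau_0$. Equation (7) becomes $\sin^2x=y(y+2)/(1+2y)$, and the efficiency is

$$\frac{N}{\Gamma^2}=\frac{y^2}{x^2}=\frac{\big(\sqrt{1-\sin^2x\cos^2x}-\cos^2x\big)^2}{x^2},\qquad0<x\le\frac\pi2 .\tag{25}$$

At $x=\pi/2$ we recover $4/\pi^2$. The maximum is $0.474$, at $x\approx1.32$, which is 17% above both the uniform and the dual-periodic crystal. By (6), it is obtained by reversing the last 9.0% of the crystal. In a periodically poled sample this is a single half-period slip of the grating.

At high gain, $r\to1$, and (7) becomes

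$$N\simeq\frac{2\nu^2\sinh^2q\Gamma}{q^2(1+\nu)} .$$

The maximum lies at small $\nu$, where this equals $\tfrac12\nu^2e^{2\Gamma-\nu^2\Gamma}$ to leading order. Together with (9), this gives

$$N_{\max}\simeq\frac{e^{2\Gamma}}{2e\Gamma},\qquad\Omega\tau_0\simeq\sqrt\Gamma,\qquad\frac{L_2}{L}\simeq\frac{\ln\Gamma}{4\Gamma}.\tag{26}$$

The singlet thus has the full gain exponent $2\Gamma$, compared with $4\Gamma/\pi$ for interlaced gratings. For example, at $\Gamma=10$ and $\nu=0.3$, Eq. (7) gives $N\approx7\times10^6$. The dual-periodic value is $8.5\times10^4$, and the uniform crystal gives $41$.

This enhancement is not a narrow resonance. Keep the crystal (26) fixed and vary the offset, writing $\xi=\nu\sqrt\Gamma$. Propagating (4) through the second domain gives, for large $\Gamma$,

$$X\simeq\tfrac12e^{qt_1}\big(e^{-qt_2}-\nu^2e^{qt_2}\big),\qquad Y\simeq\nu e^{qt_1}.$$

With $e^{t_2}\simeq\sqrt\Gamma$, this means $X+iY\propto(1+i\xi)^2e^{-\xi^2}$. The lineshape is $(1+\xi^2)e^{-\xi^2}$, and the relative phase in (2) is $4\arctan\xi$. The state passes smoothly from $\Psi^+$ at the centre to $\Psi^-$ at $\xi=1$, where the spectrum still has $2/e$ of its peak height.

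In conclusion, the brightest singlet available from a type-II crystal alone is given by Eq. (7) at every gain, and one domain wall produces it. The light leaves in a single beam, so both frequencies can be sent through the same fibre. The result is theoretical. It refers to the model (1) and to the photon number per mode at the selected frequencies, and does not include loss, pump depletion or a broadband pump.

Finally, the bound (8) does not cover external dispersive elements. A thick birefringent plate [5] or a spectral phase step [15] can bring the singlet close to the peak value $\sinh^2\Gamma$. Equation (26) shows that doing without them costs only a factor $e\Gamma/2$.

At equal total length and sufficiently high gain, the domain wall is even better than a uniform crystal followed by a plate. Let the plate have $M$ times the crystal's delay per unit length. By (4), for $\nu\le1/2$ the crystal turns $X+iY$ by at most $\arcsin\nu\le\pi/6$. The plate must supply at least $\pi/3$, and so occupies a length of at least $\pi/(3M\nu)$ in the variable $t$. Hence

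$$N\le\exp\Big(2\Gamma-\nu^2\Gamma-\frac{\pi}{2\sqrt3\,M\nu}\Big)\le\exp\big(2\Gamma-b_M\Gamma^{1/3}\big),$$

with a constant $b_M>0$. For $\nu>1/2$, Eq. (4) gives $N\le\Gamma^2e^{\sqrt3\,\Gamma}$. For any given plate material, both bounds eventually fall below (26).
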